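\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Quasi-convex $3$-manifolds without conjugate points]{Quasi-convexity and nonpositive curvature for $3$-manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a rational homology $3$-sphere that carries a metric without conjugate points with quasi-convex universal cover, or with bounded asymptote, also carries a metric of nonpositive curvature.
The same holds for every closed, orientable $3$-manifold whose JSJ tori separate.
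Consequently, there is a closed $3$-manifold that admits metrics without conjugate points, but on which geodesics violate the fellow traveller property for every such metric.

The proof is based on a law of refraction for geodesics at the JSJ tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the question of how far a closed manifold without conjugate points can be, at large scales, from having nonpositive curvature.
Section \ref{sec:prelim} collects the background that we need.
The main result, Theorem \ref{Thm:main}, is stated and proved in section \ref{sec:main}.

The universal cover of such a manifold is called \emph{quasi-convex} if geodesic segments with nearby endpoints stay uniformly close to each other.
This is the case for surfaces, for hyperbolic fundamental groups and for metrics without focal points.
It is a standing assumption in much of the theory in higher dimensions (see \cite{Rug,RR,PR}), and the literature known to us leaves open whether it can always be arranged.
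If it could, then the fundamental group would be semihyperbolic, which would answer a question of Ivanov and Kapovitch \cite[Section 8]{IK}.
We will show that it cannot: there is a topological obstruction.

Let us explain the obstruction in the simplest case.
Let $\Sigma$ be a torus with an open disk removed.
Take two copies of $\Sigma\times S^1$, with boundary classes $c_1,c_2$ and fiber classes $z_1,z_2$, and glue them according to
\begin{equation}\label{eq:gluing}
 z_2=c_1,\qquad c_2=c_1+z_1 .
\end{equation}
The resulting manifold $M_0$ has no metric of nonpositive curvature \cite{Lee}.
Indeed, for such a metric $c_i$ would be orthogonal to $z_i$ on the gluing torus.
So $z_2$ would be orthogonal to $z_1$, while $z_1$ would not be orthogonal to $z_2$.
Nevertheless, a metric without conjugate points on $M_0$ was recently constructed in \cite{OAI}.
This is possible because such a metric only induces a norm on the homology of the torus, and orthogonality in a normed plane need not be symmetric.

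We will prove that quasi-convexity restores this symmetry for the two fiber classes.
A geodesic that travels along a sequence of lifts of the gluing torus is refracted when it passes from one lift to the next.
The refraction is described by two involutions of the unit circle of the dual norm.
The width of a parallel beam of geodesics changes by the derivative of these involutions.
So if the universal cover is quasi-convex, then they generate a uniformly Lipschitz group.
Such a group is conjugate to a group of isometries of a round circle, where orthogonality is symmetric.
It follows that no metric without conjugate points on $M_0$ has a quasi-convex universal cover.

The general result is a rigidity statement.
Let $M$ be a closed, orientable $3$-manifold whose JSJ tori separate, for example a rational homology sphere.
If $M$ has a metric without conjugate points whose universal cover is quasi-convex, or which has bounded asymptote in the sense of Eschenburg \cite{Esc}, then $M$ has a metric of nonpositive curvature.
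Thus \cite[Question 1.1]{IK}, whose answer is negative by \cite{OAI}, has a positive answer for these manifolds and metrics.
If the distance between asymptotic rays increases at most by an additive constant, then we obtain the same conclusion for all closed, orientable $3$-manifolds.

We have not been able to decide whether the assumption on the JSJ tori can be dropped in the quasi-convex case.
Our results also do not decide the question of semihyperbolicity itself, because they only concern the combing by geodesics.

The closest earlier result is the theorem of Ivanov and Kapovitch that a closed $3$-manifold without focal points admits a metric of nonpositive curvature \cite[Theorem 7.1]{IK}.
Its proof uses the flat torus theorem, which is not at our disposal.
We rely on their analysis of Busemann functions of axes, which extends \cite{CS}, and on the criterion for nonpositive curvature of Buyalo and Kobel'skii in the form given in \cite{BS}.
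For nonpositively curved graph manifolds, Croke and Kleiner \cite{CK} modelled geodesics by broken lines in a sequence of Euclidean planes; subsection \ref{subsec:refraction} uses a normed version of this picture.
We take the language of chambers and walls from Bamler \cite[subsection 3.3]{Bam}, who also controls minimizing arcs in a chamber by comparing them with their translates along the fiber.
The two involutions of a convex curve were studied, in a different context, by John \cite{Joh}.

All manifolds are connected, all Riemannian metrics are of class $C^\infty$, and all geodesics have unit speed.

\section{Preliminaries on Busemann functions and graph manifolds}\label{sec:prelim}

Let $M$ be a closed Riemannian manifold without conjugate points.
We denote its universal cover by $X$ and the group of deck transformations by $G$.
Any two points $x,y\in X$ are joined by a unique geodesic $[x,y]$, and all geodesics in $X$ are minimizing.

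The \emph{Busemann function} of a ray $c:[0,\infty)\to X$ is
\[ b_c(x)=\lim_{t\to\infty}\big(d(x,c(t))-t\big). \]
The Hessian of $d(\cdot,q)$ is uniformly bounded outside the unit ball around $q$ (see \cite{Ebe,Esc}).
So the limit exists in $C^1_{\mathrm{loc}}$, and $\nabla b_c$ is a unit vector field with a uniform Lipschitz constant.
We call the integral curves of $-\nabla b_c$ the \emph{flow lines} of $b_c$.
They are exactly the geodesics along which $b_c$ decreases at unit rate.
The flow line $c_x$ with $c_x(0)=x$ is the limit of the segments $[x,c(t)]$ and is called the \emph{asymptote} to $c$ from $x$.

\begin{Definition}[quasi-convexity, cf.\ {\cite[Definition 2.8]{PR}}]
$X$ is called \emph{quasi-convex} if there are $\kappa,C<\infty$ such that the Hausdorff distance between any two segments $[x,y]$ and $[x',y']$ is at most $\kappa\max\{d(x,x'),d(y,y')\}+C$.
\end{Definition}

Along a geodesic, let $D_T$ be the normal Jacobi tensor with $D_T(0)=I$ and $D_T(T)=0$.
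Its limit $D$ for $T\to\infty$ is the \emph{stable Jacobi tensor}.

\begin{Definition}[bounded asymptote, cf.\ \cite{Esc}]
The metric has \emph{bounded asymptote} if there is a $\rho<\infty$ such that $\|D(t)\|\le\rho$ for all geodesics and all $t\ge0$.
\end{Definition}

For metrics without focal points, and in particular for metrics of nonpositive curvature, this holds with $\rho=1$.
We will work with a common consequence of the two conditions.

\begin{Definition}[parallel asymptotes]
Let $A\ge1$.
The metric has \emph{$A$-parallel asymptotes} if there is a $B<\infty$ such that for all rays $c$, all $x,y\in X$ and all $t\ge0$
\begin{equation}\label{eq:parallel}
 d(c_x(t),c_y(t))\le A\,d(x,y)+B .
\end{equation}
\end{Definition}

\begin{Lemma}\label{Lem:implications}
If $X$ is quasi-convex, then the metric has $A$-parallel asymptotes for some $A$.
If the metric has bounded asymptote with constant $\rho$, then it has $\rho$-parallel asymptotes.
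\end{Lemma}

\begin{proof}
Assume that $X$ is quasi-convex and let $\sigma,\tau$ be the geodesics from $x,y$ to a distant point on $c$.
Then $\sigma(t)$ has distance at most $r=\kappa d(x,y)+C$ from some $\tau(t')$.
By the triangle inequality $|t-t'|\le r+d(x,y)$.
So $d(\sigma(t),\tau(t))\le 2r+d(x,y)$, and we can pass to the limit.

The second assertion is essentially contained in \cite{Esc}.
We have
\[ D'(0)-D_T'(0)=\Big(\int_0^T (D^*D)^{-1}\,dt\Big)^{-1}, \]
and the right hand side has norm at most $\rho^2/T$.
So $D_T'(0)\to D'(0)$ uniformly on the unit tangent bundle, and the Hessians of $d(\cdot,c(t))$ converge locally uniformly.
Hence $b_c$ is $C^2$ and the differential of its flow is given by $D(t)$ in the directions normal to the flow lines.
The flow is therefore $\rho$-Lipschitz for all $t\ge0$.
\end{proof}

For $g\in G$ let $\ell(g)=\min_x d(x,gx)$ and let $Z(g)$ be the centralizer of $g$.

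\begin{Proposition}\label{Prop:axes}
Every $g\in G\setminus\{1\}$ has an axis, i.e.\ a geodesic $c$ with $gc(t)=c(t+\ell(g))$.
There is a homomorphism $h_g:Z(g)\to\R$ with $h_g(g)=\ell(g)$ such that for every axis $c$ of $g$
\[ b_c(ax)=b_c(x)-h_g(a)\qquad\text{for all}\quad a\in Z(g),\ x\in X. \]
\end{Proposition}

\begin{proof}
See \cite[Lemma 2.1, Proposition 3.1, Lemma 4.1 and Corollary 4.2]{IK}.
\end{proof}

In particular $\ell(g)=\lim_{m}d(x,g^mx)/m$ for every $x$, and $Z(g)$ permutes the flow lines of $b_c$.

\begin{Lemma}\label{Lem:cocompact}
Let $F\subset G$ be finite and $r<\infty$.
Then the centralizer of $F$ acts cocompactly on $\{x\in X: d(x,ax)\le r\text{ for all }a\in F\}$.
\end{Lemma}

\begin{proof}
Write a point of this set as $ky$, with $k\in G$ and $y$ in a fixed compact set.
Then there are only finitely many possibilities for the tuple $(k^{-1}ak)_{a\in F}$.
So $k$ lies in one of finitely many right cosets of the centralizer.
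\end{proof}

We now turn to $3$-manifolds.
We use the JSJ decomposition and the geometric decomposition as in \cite[Chapter 1]{AFW}.
For a non-geometric manifold, the latter arises from the former by replacing each torus that bounds a twisted $I$-bundle over a Klein bottle by this Klein bottle.
The geometric decomposition lifts to the geometric decomposition of every finite cover.
By a \emph{graph manifold} we mean a closed, orientable, irreducible, non-geometric $3$-manifold whose pieces are all Seifert.

\begin{Definition}[simple graph manifold]
A graph manifold is called \emph{simple} if it is glued along tori from pieces $M_v=\Sigma_v\times S^1$, where each $\Sigma_v$ is a compact, orientable surface with $\chi(\Sigma_v)<0$, in such a way that on each gluing torus the fibers from the two sides are linearly independent in homology.
\end{Definition}

\begin{Proposition}\label{Prop:reduction}
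Let $M$ be a closed, orientable $3$-manifold with a metric without conjugate points.
Then $M$ admits a metric of nonpositive curvature or it is a graph manifold.
Every graph manifold has a finite regular cover that is simple.
If this cover admits a metric of nonpositive curvature, then so does the manifold itself.
\end{Proposition}

\begin{proof}
$M$ is aspherical, so by geometrization it is geometric or has a non-trivial geometric decomposition.
The geometries Nil and Sol are excluded because solvable subgroups of $G$ are virtually abelian \cite{CS,Leb}.
The geometry $\widetilde{SL}_2$ is excluded because centralizers in $G$ virtually split \cite[Theorem A]{IK}.
The other aspherical geometries are nonpositively curved.
A non-geometric manifold with a hyperbolic piece has a metric of nonpositive curvature by \cite{Lee}.

For the existence of a simple cover see \cite[subsection 1.3.2]{BS} or \cite[Lemma 3.3]{Bam}; finite covers of a simple graph manifold are again simple.
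The last assertion is proved in \cite{Zou}; see also \cite{TZ}.
\end{proof}

\begin{Proposition}\label{Prop:criterion}
Let $M$ be a simple graph manifold whose fibers have been oriented.
Assume that there are homomorphisms $l_v:\pi_1(M_v)\to\R$ with the following property.
For every gluing torus, and for both ways of labelling its two sides, the fiber classes $z,z'$ and the homomorphisms $l,l'$ of these sides satisfy
\begin{equation}\label{eq:criterion}
 |l'(z)|<l(z),\qquad l(z)\,l(z')=l'(z')\,l'(z).
\end{equation}
Then $M$ admits a metric of nonpositive curvature.
\end{Proposition}

\begin{proof}
See \cite[Theorem 2.3]{BS}.
\end{proof}

\section{Refraction of asymptotes in graph manifolds}\label{sec:main}

\subsection{Statement of the main results}

Our aim is to prove the following theorem.

\begin{Theorem}\label{Thm:main}
Let $M$ be a closed, orientable, irreducible $3$-manifold.
\begin{enumerate}[label=(\alph*)]
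\item Assume that every JSJ torus separates $M$, as is the case if $H_1(M;\Q)=0$.
Then the following are equivalent:
\begin{enumerate}[label=(a\arabic*)]
\item $M$ admits a metric of nonpositive sectional curvature.
\item $M$ admits a metric without conjugate points whose universal cover is quasi-convex.
\item $M$ admits a metric without conjugate points that has bounded asymptote.
\item $M$ admits a metric without conjugate points that has $A$-parallel asymptotes for some $A<\infty$.
\end{enumerate}
\item Without any assumption on the JSJ tori, $M$ admits a metric of nonpositive sectional curvature if and only if it admits a metric without conjugate points that has $1$-parallel asymptotes.
\end{enumerate}
\end{Theorem}

Irreducibility is no restriction here, since each of the conditions implies that the universal cover is diffeomorphic to $\R^3$.

\begin{Corollary}\label{Cor:M0}
The manifold $M_0$ defined by \eqref{eq:gluing} admits metrics without conjugate points.
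For every such metric the following holds:
\begin{enumerate}[label=(\alph*)]
\item For every $r<\infty$ there are points $x,y,y'$ in the universal cover with $d(y,y')\le1$ such that $[x,y]$ and $[x,y']$ have Hausdorff distance greater than $r$.
\item The stable Jacobi tensors are not uniformly bounded on $[0,\infty)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The existence of a metric without conjugate points on $M_0$ is the main result of \cite{OAI}.
The only JSJ torus of $M_0$ separates, and $M_0$ has no metric of nonpositive curvature \cite[subsection 4.1]{Lee}.
So (a2) and (a3) fail.
If assertion (a) were false for some $r$, then moving the endpoints of a segment in unit steps would show that the universal cover is quasi-convex.
\end{proof}

In subsection \ref{subsec:reduction} we reduce Theorem \ref{Thm:main} to a statement about stable norms, which is proved in subsections \ref{subsec:norm}--\ref{subsec:proof}.
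Subsection \ref{subsec:twists} contains a further application, in which the JSJ tori need not separate.

\subsection{Reduction to a statement about stable norms}\label{subsec:reduction}

Let $M$ be a simple graph manifold with a metric without conjugate points.
We orient the fibers of all pieces, and we may assume that the gluing maps are affine.
No relation between these structures and the metric is assumed.

\begin{Definition}[chambers and walls]
The components of the preimage of the gluing tori in $X$ are called \emph{walls}.
The closures of the components of the complement of all walls are called \emph{chambers}.
\end{Definition}

Every wall separates $X$, and chambers and walls are the vertices and edges of a tree.
A chamber $K$ has the form $\widetilde\Sigma_v\times\R$; the lines $\{\mathrm{pt}\}\times\R$ are called \emph{vertical}.
Its stabilizer $G_K\cong\pi_1(M_v)$ contains the fiber class $z_K$ as a central element.
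We write $h_K=h_{z_K}$.
The stabilizer of a wall $W=K\cap K'$ is $\Gamma_W=G_K\cap G_{K'}\cong\Z^2$.

The element $z_K$ preserves all walls of $K$.
In an adjacent chamber it projects to a non-trivial peripheral element of the surface group, so it preserves only one wall there.
Its fixed set in the tree is therefore the star of $K$.
Hence $Z(z_K)=G_K$, and $\Gamma_W$ is its own centralizer.
Lemma \ref{Lem:cocompact} now yields:

\begin{Lemma}\label{Lem:displacement}
A subset of $X$ on which $z_K$ has bounded displacement lies within bounded distance from $K$.
A subset on which two generators of $\Gamma_W$ have bounded displacement lies within bounded distance from $W$.
\end{Lemma}

The function $\ell$ is homogeneous and subadditive on $\Gamma_W$.
So it extends to a seminorm $N_W$ on $V_W=\Gamma_W\otimes\R$.
On $\Gamma_W\setminus\{0\}$ it is bounded from below by the systole of $M$, whereas a degenerate seminorm takes arbitrarily small values on non-zero lattice points.
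So $N_W$ is a norm, the \emph{stable norm}.
We regard $W$ as an affine plane over $V_W$, on which $\Gamma_W$ acts by translations.
There are a constant $C$ and a non-decreasing function $\omega(r)=o(r)$ such that for all walls $W$ and all $x,y\in W$
\begin{equation}\label{eq:wallmetric}
 N_W(y-x)-C\le d(x,y)\le N_W(y-x)+\omega\big(N_W(y-x)\big).
\end{equation}
The first inequality follows from $\ell(g)\le d(x,gx)$.
The second follows from $\ell(g)=\lim_m d(x,g^mx)/m$ by approximating all directions by finitely many rational ones.

The vector $e_K=z_K/\ell(z_K)$ is a unit vector in $V_W$ for every wall $W$ of $K$.
For adjacent chambers $K,K'$ we set
\[ \gamma(K,K')=\frac{h_K(z_{K'})}{\ell(z_{K'})}. \]
In nonpositive curvature this is the cosine of the angle between the two fibers.

\begin{Proposition}\label{Prop:norms}
Let $M$ be a simple graph manifold with a metric without conjugate points that has $A$-parallel asymptotes.
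\begin{enumerate}[label=(\alph*)]
\item For every wall $W$ the norm $N_W$ is strictly convex and differentiable away from $0$.
Its differential at any $g\in\Gamma_W\setminus\{0\}$ agrees with $h_g$ on $\Gamma_W$.
\item For any two adjacent chambers, $\gamma(K,K')$ and $\gamma(K',K)$ lie in $(-1,1)$.
They are both positive, both negative or both zero.
\item If $A=1$ and $W\ne W'$ are walls of a chamber $K$, then there are two distinct linear isometries $(V_W,N_W)\to(V_{W'},N_{W'})$ that fix $e_K$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof that Proposition \ref{Prop:norms} implies Theorem \ref{Thm:main}]
A metric of nonpositive curvature has all the properties listed in the Theorem.
By Lemma \ref{Lem:implications}, each of (a2) and (a3) implies (a4).
So consider a metric on $M$ with $A$-parallel asymptotes, and assume that the JSJ tori separate or that $A=1$.
By Proposition \ref{Prop:reduction} we may assume that $M$ is a graph manifold, and it suffices to verify \eqref{eq:criterion} for a simple finite regular cover $\widehat M$.
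We apply the notation above to $\widehat M$ with the lifted metric.
In both cases we will find a positive, $\pi_1(\widehat M)$-invariant function $\lambda$ on the set of chambers and use the homomorphisms
\[ l_K=\sqrt{\lambda(K)}\;h_K:G_K\to\R . \]
These are compatible with conjugation, so they define homomorphisms $l_v$ for the pieces of $\widehat M$.

Assume first that the JSJ tori of $M$ separate.
For adjacent chambers let $r(K,K')=\gamma(K,K')/\gamma(K',K)$, where $0/0$ is read as $1$.
By (b) this number is positive.
By (a) we have $\gamma(K,K')=d_{e_K}N_W(e_{K'})$, so $r(K,K')$ only depends on the norm $N_W$ and the two lines $\R e_K$, $\R e_{K'}$.
The group $\pi_1(M)$ acts on the tree of chambers, and conjugation preserves these data.
Thus $r$ is invariant under $\pi_1(M)$.

On the tree we can solve the equations $\lambda(K')=r(K,K')\lambda(K)$ with $\lambda>0$, and the solution is unique up to a factor.
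So $\lambda(gK)=\mu(g)\lambda(K)$ for a homomorphism $\mu:\pi_1(M)\to\R_{>0}$.
The fundamental group of a JSJ piece of $M$ preserves a chamber or a wall, so $\mu$ is trivial on it.
Since the JSJ tori separate, these groups generate $\pi_1(M)$.
Hence $\lambda$ is invariant.
For adjacent $K,K'$ the quantity
\[ l_K(z_K)\,l_K(z_{K'})=\lambda(K)\gamma(K,K')\,\ell(z_K)\ell(z_{K'}) \]
is now symmetric in $K$ and $K'$.
Moreover,
\[ l_{K'}(z_K)^2=\lambda(K')\gamma(K',K)^2\ell(z_K)^2=\gamma(K,K')\gamma(K',K)\,l_K(z_K)^2<l_K(z_K)^2 . \]
This proves \eqref{eq:criterion}.

Assume now that $A=1$.
Equip each $V_W$ with the scalar product whose unit ball is the ellipse of largest area in the unit ball of $N_W$.
Linear isometries between the normed planes preserve these scalar products.
So by (c) the number $\lambda(K)=\langle e_K,e_K\rangle$ is the same for all walls of $K$.
Also by (c), for each wall $W$ of $K$ there is a non-trivial isometry of $V_W$ that fixes $e_K$.
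It must be the orthogonal reflection in $\R e_K$, and it preserves $d_{e_K}N_W$.
Therefore $h_K=\langle e_K,\cdot\rangle/\lambda(K)$ on $\Gamma_W$, i.e.\ $l_K=\langle z_K,\cdot\rangle/|z_K|$.
Now \eqref{eq:criterion} follows from the Cauchy--Schwarz inequality and the symmetry of the scalar product.
\end{proof}

In subsections \ref{subsec:norm}--\ref{subsec:proof} we work under the assumptions of Proposition \ref{Prop:norms}.

\subsection{Regularity of the stable norm}\label{subsec:norm}

The last step of the following proof is a Sard type argument, as in \cite{BIK,FFR}.
It uses the theorem of Bates \cite{Bat} that the critical values of a $C^{1,1}_{\mathrm{loc}}$ function on $\R^2$ form a null set.

\begin{proof}[Proof of Proposition \ref{Prop:norms}(a)]
We drop the index $W$ and fix a point $o\in W$.

Let $g\in\Gamma\setminus\{0\}$, let $c$ be an axis of $g$ and set $x=c(0)$.
For $a\in\Gamma$ and $m\to\infty$ we have
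\[ N(mg-a)-N(mg)\le d(ax,g^mx)-m\ell(g)\longrightarrow b_c(ax)=-h_g(a). \]
So the one-sided directional derivative of $N$ at $g$, which is sublinear, is bounded from above by the linear extension of $h_g|_\Gamma$.
The two must then agree.
Thus $N$ is differentiable at $g$ with the asserted differential.

Suppose that the unit circle of $N$ contains a segment.
Choose linearly independent $g,g'\in\Gamma$ that point to its interior, and let $c,c'$ be axes.
Then $h_g(g')=N(g')$.
So $b_c$ decreases at unit rate along $c'$, and both $c$ and $c'$ are flow lines of $b_c$.
By \eqref{eq:parallel}, $d(c(t),c'(t))$ is bounded for $t\ge0$.
But these points lie within bounded distance from $o+tg/N(g)$ and $o+tg'/N(g')$, which contradicts \eqref{eq:wallmetric}.
So $N$ is strictly convex.

Finally, suppose that $N$ is not differentiable at a unit vector $u$.
Then $u$ has irrational direction.
Approximate this direction from either side by directions of elements $g_k\in\Gamma$.
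The differentials of $N$ at $g_k$ converge to two distinct supporting functionals $P^+,P^-$ at $u$.
Normalize the corresponding Busemann functions to vanish at $o$ and pass to subsequences.
In the limit we obtain $C^{1,1}$ functions $b^\pm$ with unit gradient, whose flow lines satisfy \eqref{eq:parallel}, such that
\[ b^\pm(ax)=b^\pm(x)-P^\pm(a)\qquad\text{for all}\quad a\in\Gamma . \]

Let $\sigma:[0,\infty)\to X$ be the flow line of $b^+$ from $o$.
For $a\in\Gamma$ the curve $a\sigma$ is again a flow line, so $a$ has bounded displacement along $\sigma$.
By Lemma \ref{Lem:displacement}, $\sigma$ lies in the closed $R$-neighborhood $Y$ of $W$ for some $R$.
Choose $v(t)\in V$ with $d(\sigma(t),o+v(t))\le R$.
Then $P^+(v(t))=t+O(1)$ and $N(v(t))\le t+O(1)$.
By strict convexity $v(t)/t\to u$.
Consider $f=b^--b^+$.
Along $\sigma$ this function is non-decreasing, and it is $o(t)$ since $P^-(u)=P^+(u)$.
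So there are arbitrarily long intervals on which it varies arbitrarily little.
Translating them by $\Gamma$ and passing to a limit, we obtain a complete geodesic in $Y$ that is a flow line of both $b^+$ and $b^-$.

Let $Z$ be the union of all such geodesics.
It is closed and $\Gamma$-invariant, we have $df=0$ on $Z$, and $f$ is constant on each of these geodesics.
The functional $\chi=P^+-P^-$ has kernel $\R u$, so $\chi(\Gamma)$ is dense in $\R$.
Since $f(ax)=f(x)+\chi(a)$, the set $f(Z)$ is dense as well.
On the other hand, $(b^+,f):Y\to\R^2$ is proper, because $P^+$ and $\chi$ are linearly independent.
So $f(Z)=f(Z\cap\{b^+=0\})$ is closed, and hence $f(Z)=\R$.

Identify $X$ with $\R^3$ by a diffeomorphism.
Every geodesic meets one of the countably many planes on which a coordinate has a fixed rational value.
So every real number is a critical value of the restriction of $f$ to one of these planes.
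This contradicts the theorem of Bates.
\end{proof}

Let $\CC_W\subset V_W^*$ be the unit circle of the dual norm $N_W^*$.
By what we have shown, it is a strictly convex $C^1$ curve.
For each $P\in\CC_W$ there is a unique unit vector $u(P)\in V_W$ with $P(u(P))=1$.
The map $P\mapsto u(P)$ is a homeomorphism between the two unit circles, and the tangent vectors of $\CC_W$ at $P$ are the functionals that annihilate $u(P)$.

\subsection{Coarse geometry of a chamber}

Let $W\neq W'$ be walls of a chamber $K=\widetilde\Sigma_v\times\R$.
Then there is a compact, properly embedded arc $\alpha\subset\widetilde\Sigma_v$ such that $\alpha\times\R$ is disjoint from $W$ and $W'$ and separates them in $K$.
To see this, realize $\widetilde\Sigma_v$ as a convex subset of the hyperbolic plane with geodesic boundary.
The boundary lines that belong to $W$ and $W'$ leave two intervals on the circle at infinity between them.
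Each of them contains the endpoints of further boundary lines, and we join one such line from each.
We call $\alpha\times\R$ a \emph{separating strip}.
It has finite Hausdorff distance from every vertical line of $K$.

A geodesic from $W$ to $W'$ can avoid this strip by leaving $K$.
The next Lemma shows that it gains only a sublinear amount by doing so.

\begin{Lemma}\label{Lem:gate}
Let $W\ne W'$ be walls of a chamber $K$ and let $E\subset K$ be a vertical line.
There is a non-decreasing function $\varepsilon(r)=o(r)$ such that for all $a\in W$ and $a'\in W'$ there is an $x\in E$ with
\[ d(a,x)+d(x,a')\le d(a,a')+\varepsilon(d(a,a')). \]
\end{Lemma}

\begin{proof}
It suffices to find such a point on a separating strip $S$.
Let $K^-\supset W$ and $K^+\supset W'$ be the two sides of $S$ in $K$ and let $\sigma=[a,a']$.
We may assume that $\sigma$ misses $S$.
Let $y$ be the last point of $\sigma$ in $K^-$ and $y'$ the first point after it in $K^+$.
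Between these points $\sigma$ runs in a component of $X\setminus K$.
So $y$ and $y'$ lie on the wall $U\subset K$ that bounds this component.
The affine segment from $y$ to $y'$ in $U$ meets $S$ in a point $x$.
Since $N_U(x-y)+N_U(y'-x)=N_U(y'-y)$, we obtain from \eqref{eq:wallmetric} that
\[ d(y,x)+d(x,y')\le d(y,y')+C+2\omega\big(d(y,y')+C\big). \qedhere \]
\end{proof}

\subsection{A refraction estimate}\label{subsec:refraction}

\begin{Definition}[gallery]
A \emph{gallery} is a sequence of walls $W_1,\dots,W_{n+1}$, $n\ge1$, such that $W_i$ and $W_{i+1}$ are distinct walls of a chamber $K_i$ and such that $K_i\ne K_{i+1}$.
\end{Definition}

Each wall of a gallery separates the earlier walls from the later ones.
We write $\Gamma_i,V_i,N_i,\CC_i$ for the objects that belong to $W_i$.
The vector $e_i=e_{K_i}$ is an element of both $V_i$ and $V_{i+1}$.

\begin{Definition}[refracted sequence]
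A \emph{refracted sequence} along a gallery consists of functionals $P_i\in\CC_i$, $i=1,\dots,n+1$, such that
\[ p_i:=P_i(e_i)=P_{i+1}(e_i)\in(-1,1)\qquad\text{for}\quad i=1,\dots,n. \]
Its \emph{directions} are the vectors $u_i=u(P_i)$.
Its \emph{transfer maps} are the linear maps $T_i:V_i\to V_{i+1}$ with $T_ie_i=e_i$ and $T_iu_i=u_{i+1}$.
\end{Definition}

Since $|p_i|<1$, neither $u_i$ nor $u_{i+1}$ is parallel to $e_i$.
So $T_i$ is a well-defined isomorphism.
Evaluating on $e_i$ and $u_i$ shows that $P_{i+1}\circ T_i=P_i$.

\begin{Proposition}\label{Prop:refraction}
For every refracted sequence, the map
\[ T=T_n\circ\dots\circ T_1:(V_1,N_1)\longrightarrow(V_{n+1},N_{n+1}) \]
has norm at most $A$.
\end{Proposition}

The point is that this bound does not depend on $n$.

\begin{proof}
The function $P\mapsto P(e_i)$ is a local homeomorphism on $\CC_i$ near $P_i$.
So every small perturbation of $P_{n+1}$ extends to a small perturbation of the refracted sequence.
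We may therefore assume that $u_{n+1}$ is a positive multiple of some $g\in\Gamma_{n+1}$.

Fix a small vector $\xi\in V_1$ and let $L$ be a large parameter.
The terms $O(\cdot)$ and $o(\cdot)$ below refer to $L\to\infty$.
They may depend on the gallery, on the refracted sequence and on $\xi$.

\medskip
\emph{Step 1: Stretching the gallery.}
Fix points $o_i\in W_i$.
For $i\le n$ choose $g_i\in\Gamma_i$ with $N_i(g_i-Lu_i)=O(1)$, and set $t_1=1$ and $t_{i+1}=t_ig_i$.
Since $g_i$ preserves $W_i$ and both adjacent chambers, the walls $W_i'=t_iW_i$ form a gallery with chambers $K_i'=t_{i+1}K_i$, and
\begin{equation}\label{eq:translate}
 (W_i',K_i',W_{i+1}')=t_{i+1}(W_i,K_i,W_{i+1}).
\end{equation}
So the geometry of each such triple is independent of $L$.
Define
\[ \phi_i:V_i\to W_i',\qquad \phi_i(v)=t_i(o_i+Lv). \]
The distance between $o_i+se_i$ and $o_{i+1}+se_i$ is a periodic function of $s$, as $z_{K_i}$ shifts $s$ by $\ell(z_{K_i})$ on both lines.
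Hence, uniformly in $s\in\R$,
\begin{equation}\label{eq:match}
 d\big(\phi_i(u_i+se_i),\,\phi_{i+1}(se_i)\big)=O(1).
\end{equation}
Fix an axis $c$ of $g$ and let $b$ be the Busemann function of $t_{n+1}c$.
By Propositions \ref{Prop:axes} and \ref{Prop:norms}(a) we have, uniformly in $v\in V_{n+1}$,
\begin{equation}\label{eq:bonwall}
 b(\phi_{n+1}(v))=-LP_{n+1}(v)+O(1).
\end{equation}
Let $\sigma$ be the flow line of $b$ from $x_0=\phi_1(\xi)$.
We will show that
\begin{equation}\label{eq:claim}
 d\big(\sigma((n+1)L),\,\phi_{n+1}(u_{n+1}+T\xi)\big)=o(L).
\end{equation}

\medskip
\emph{Step 2: A model problem.}
For $s=(s_1,\dots,s_n)\in\R^n$ define vectors $v_i(s)\in V_i$ by
\[ v_1(s)=u_1+s_1e_1-\xi,\qquad v_i(s)=u_i+s_ie_i-s_{i-1}e_{i-1}\quad(2\le i\le n), \]
and let $\Lambda(s)=\sum_{i=1}^nN_i(v_i(s))$.
The sum of the $P_i(v_i(s))$ telescopes, so
\begin{equation}\label{eq:model}
 \Lambda(s)\ge\sum_{i=1}^nP_i(v_i(s))=n-P_1(\xi)+p_ns_n .
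\end{equation}
By strict convexity, equality holds if and only if each $v_i(s)$ is a non-negative multiple of $u_i$.
There is exactly one $\delta\in\R^n$ such that $v_i(\delta)\in\R u_i$ for all $i$, and it depends linearly on $\xi$.
We assume that $\xi$ is so small that each $v_i(\delta)$ is a positive multiple of $u_i$ and that $\Lambda(\delta)<n+1$.
Then equality holds in \eqref{eq:model} exactly for $s=\delta$.

By induction $T_i\cdots T_1\xi\equiv\delta_ie_i$ modulo $\R u_{i+1}$.
Since also $P_{n+1}(T\xi)=P_1(\xi)=n-\Lambda(\delta)+p_n\delta_n$, we obtain
\begin{equation}\label{eq:Txi}
 T\xi=\delta_ne_n+(n-\Lambda(\delta))\,u_{n+1}.
\end{equation}

By \eqref{eq:wallmetric} and \eqref{eq:match}, the broken geodesic from $x_0$ through the points $\phi_{i+1}(\delta_ie_i)$, $i=1,\dots,n$, has length $L\Lambda(\delta)+o(L)$.
As $b$ is $1$-Lipschitz, \eqref{eq:bonwall} gives
\begin{equation}\label{eq:upper}
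 b(x_0)\le L\Lambda(\delta)-Lp_n\delta_n+o(L)=L\big(n-P_1(\xi)\big)+o(L).
\end{equation}

\medskip
\emph{Step 3: The passage through the last chamber.}
For fixed $L$, the distance between $\sigma(t)$ and $y(t)=\phi_{n+1}(tu_{n+1}/L)\in W'_{n+1}$ is bounded in $t\ge0$.
This follows by comparing $\sigma$ with $t_{n+1}c$ using \eqref{eq:parallel}.
The distance from $y(t)$ to the vertical line $E=\phi_{n+1}(\R e_n)$ tends to infinity, and by Lemma \ref{Lem:gate} so does its distance to $W_n'$.
So $\sigma$ eventually lies on the same side of $W_n'$ as $W'_{n+1}$.
It therefore meets $W_1',\dots,W_n'$.
Let $a_i$ be its first point on $W_i'$.
These points appear in order, and $a_1=x_0$.

The element $z=z_{K_n'}$ stabilizes $W'_{n+1}$, so $z\sigma$ is a flow line of $b$.
Since $a_n\in K_n'$, we have $d(a_n,za_n)=O(1)$.
By \eqref{eq:parallel} the displacement of $z$ is $O(1)$ along the whole part of $\sigma$ after $a_n$.
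By Lemma \ref{Lem:displacement} and \eqref{eq:translate}, this part stays within distance $O(1)$ from $K_n'$.

The stabilizer of a chamber acts cocompactly on it.
So two points of a chamber can be joined inside the chamber by a path whose length is bounded in terms of their distance in $X$.
Hence there is a path $\beta$ in $K_n'$ that starts in $a_n$ and satisfies $d(\beta(t),\sigma(t))=O(1)$ for all later times.
For large $t$, the point $\beta(t)$ can be joined to $y(t)$ inside $K_n'$ without meeting a fixed strip that separates $W_n'$ from $W'_{n+1}$.
So $\beta$ crosses this strip, which by \eqref{eq:translate} can be chosen within distance $O(1)$ from $E$.
Thus there are a time $\tau$, not earlier than that of $a_n$, and a number $s_n$ such that
\[ d(\sigma(\tau),x_n)=O(1),\qquad\text{where}\quad x_n=\phi_{n+1}(s_ne_n). \]

\medskip
\emph{Step 4: Comparison with the model.}
By \eqref{eq:bonwall} and \eqref{eq:upper}
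\begin{equation}\label{eq:tauupper}
 \tau=b(x_0)-b(\sigma(\tau))\le L\big(n-P_1(\xi)+p_ns_n\big)+o(L).
\end{equation}
On the other hand $d(x_0,\phi_{n+1}(0))=O(L)$, so $\tau\ge L|s_n|-O(L)$ by \eqref{eq:wallmetric}.
Since $|p_n|<1$, it follows that $s_n=O(1)$ and $\tau=O(L)$.

For $i<n$ we apply Lemma \ref{Lem:gate} to the triple \eqref{eq:translate}.
This gives points $x_i=\phi_{i+1}(s_ie_i)$ with
\[ d(a_i,x_i)+d(x_i,a_{i+1})\le d(a_i,a_{i+1})+o(L). \]
Summing up and using \eqref{eq:wallmetric} and \eqref{eq:match}, we obtain for $s=(s_1,\dots,s_n)$
\begin{equation}\label{eq:taulower}
 L\Lambda(s)-O(1)\le\sum_{i=1}^nd(x_{i-1},x_i)\le\tau+o(L).
\end{equation}
So $s$ remains bounded as $L\to\infty$.
By \eqref{eq:tauupper} and \eqref{eq:taulower}, each of its limit points gives equality in \eqref{eq:model}.
Hence $s\to\delta$ and $\tau/L\to\Lambda(\delta)$.

\medskip
\emph{Step 5: Conclusion.}
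The translates of $t_{n+1}c$ under the stabilizer of $W'_{n+1}$ are flow lines of $b$, and one of them passes within distance $O(1)$ from $x_n$.
Comparing it with $\sigma$ using \eqref{eq:parallel}, we find that, uniformly in $r\ge0$,
\[ d\big(\sigma(\tau+rL),\,\phi_{n+1}(s_ne_n+ru_{n+1})\big)=O(1). \]
For $r=n+1-\tau/L$ this implies \eqref{eq:claim}, in view of \eqref{eq:Txi}.

The maps $\phi_i$ and the function $b$ do not depend on $\xi$.
So we can apply \eqref{eq:claim} to $\xi$ and to $0$, and compare the two flow lines by \eqref{eq:parallel}.
This yields
\[ LN_{n+1}(T\xi)\le A\,d(\phi_1(\xi),\phi_1(0))+o(L)\le ALN_1(\xi)+o(L). \]
Thus $N_{n+1}(T\xi)\le AN_1(\xi)$ for all small $\xi$, and hence for all $\xi$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:norms}(b) and (c)}\label{subsec:proof}

Fix a wall $W$ with adjacent chambers $K^1,K^2$.
We drop the index $W$ and write $e^j=e_{K^j}$.
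Consider the functions
\[ q_j:\CC\to[-1,1],\qquad q_j(P)=P(e^j). \]
The function $q_j$ attains the values $\pm1$ exactly at $\pm Q_j$, where $Q_j=d_{e^j}N$.
On each of the two open arcs between these points it is a $C^1$ diffeomorphism onto $(-1,1)$.
Let $\iota_j:\CC\to\CC$ be the involution that exchanges these arcs and preserves $q_j$.
It is a homeomorphism, it is $C^1$ away from its fixed points $\pm Q_j$, and it commutes with $P\mapsto-P$.

\begin{Lemma}\label{Lem:Lipschitz}
Every element of the group generated by $\iota_1$ and $\iota_2$ is $A$-Lipschitz with respect to the $N^*$-arclength on $\CC$.
\end{Lemma}

\begin{proof}
Consider $w=\iota_{j_1}\circ\dots\circ\iota_{j_n}$ with $j_i\ne j_{i+1}$.
Choose $a^j\in G_{K^j}\setminus\Gamma$ and set $k_1=1$ and $k_{i+1}=k_ia^{j_i}$.
Then $W_i=k_iW$ is a gallery with chambers $K_i=k_iK^{j_i}=k_{i+1}K^{j_i}$.
Conjugation by $k_i$ identifies $(V,N)$ with $(V_i,N_i)$.
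Since $a^j$ commutes with $z_{K^j}$, the vector $e_i$ corresponds to $e^{j_i}$ in both $V_i$ and $V_{i+1}$.

For $P\in\CC$ let $P_{n+1}=P$ and $P_i=\iota_{j_i}(P_{i+1})$, so that $P_1=w(P)$.
For all but finitely many $P$ this is a refracted sequence that depends in a $C^1$ manner on $P$.
Denote derivatives with respect to the arclength parameter of $P$ by a dot.
Then
\[ \dot P_i(e_i)=\dot P_{i+1}(e_i),\qquad \dot P_i(u_i)=0=\dot P_{i+1}(u_{i+1}). \]
So $\dot P_i=\dot P_{i+1}\circ T_i$, and hence $\dot P_1=\dot P\circ T$.
By Proposition \ref{Prop:refraction} we have $N^*(\dot P_1)\le A$.
Since $w$ is continuous, the Lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:norms}(b)]
By part (a) we have
\[ \gamma(K^1,K^2)=q_2(Q_1),\qquad\gamma(K^2,K^1)=q_1(Q_2). \]
These numbers lie in $(-1,1)$, because $N$ is strictly convex and $e^1\ne\pm e^2$.

Let $m$ be the arclength measure on $\CC$ and let $R=\iota_1\circ\iota_2$.
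By Lemma \ref{Lem:Lipschitz}, a weak limit of a subsequence of the averages $\frac1k\sum_{i=1}^kR^i_*m$ is an $R$-invariant measure that lies between $A^{-1}m$ and $Am$.
Average it further over $\iota_1$ and over $P\mapsto-P$.
Since $\iota_1R\iota_1=R^{-1}$, the result is invariant under $\iota_1$, $\iota_2$ and $P\mapsto-P$.
It has full support and no atoms.
So we can parameterize $\CC$ by $\theta\in\R/2\pi\Z$ in such a way that these three maps are isometries.

Let $\theta_j$ be the parameter of $Q_j$.
Then $\iota_j$ is the reflection $\theta\mapsto2\theta_j-\theta$.
The involution $P\mapsto-P$ has no fixed points, so it is the rotation by $\pi$.
The two zeros of $q_j$ are exchanged by both of these maps.
They therefore satisfy $2\theta_j-\theta=\theta+\pi$, i.e.\ they are $\theta_j\pm\pi/2$.
Hence $q_j$ has everywhere the same sign as $\cos(\theta-\theta_j)$.
So $q_2(Q_1)$ and $q_1(Q_2)$ both have the sign of $\cos(\theta_1-\theta_2)$.
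\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:norms}(c)]
Choose $P\in\CC_W$ and $P'\in\CC_{W'}$ that vanish on $e_K$.
Then $(P,\pm P')$ are refracted sequences along the gallery $(W,W')$.
Their transfer maps $T^\pm$ fix $e_K$ and send $u(P)$ to $\pm u(P')$.
The inverses of $T^\pm$ are transfer maps along the gallery $(W',W)$.
By Proposition \ref{Prop:refraction} all four maps have norm at most $1$.
So $T^+$ and $T^-$ are isometries.
\end{proof}

This completes the proof of Theorem \ref{Thm:main}.

\subsection{The case of mapping tori of positive Dehn twists}\label{subsec:twists}

The strict inequality in Proposition \ref{Prop:norms}(b) is already an obstruction by itself.
The following manifolds are known to admit no metric of nonpositive curvature \cite{KL}.
We do not know whether they admit metrics without conjugate points.

\begin{Proposition}
Let $M$ be the mapping torus of a non-empty product of positive powers of right-handed Dehn twists along disjoint, pairwise non-isotopic, essential curves on a closed, oriented surface of genus at least $2$.
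Then $M$ has no metric without conjugate points whose universal cover is quasi-convex or which has bounded asymptote.
\end{Proposition}

\begin{proof}
$M$ is a simple graph manifold whose surfaces $\Sigma_v$ arise by cutting along the curves.
Orient all fibers in the direction of the base circle.
Suppose that $M$ has a metric as in the statement, and choose a piece $M_v$ whose fiber class $z$ has the largest value of $\ell$.
Let $c_1,\dots,c_k$ be the oriented boundary circles of $\Sigma_v$.
On the $i$-th boundary torus, the fiber from the other side is $z_i'=z+n_ic_i$, where the $n_i$ are non-zero and have the same sign.
Since $c_1+\dots+c_k=0$ in $H_1(M_v)$, we have
\[ \sum_{i=1}^k\frac{h_z(z_i')-\ell(z)}{n_i}=\sum_{i=1}^kh_z(c_i)=0 . \]
But $h_z(z_i')<\ell(z_i')\le\ell(z)$ for all $i$, by Lemma \ref{Lem:implications} and Proposition \ref{Prop:norms}(b).
This is a contradiction.
\end{proof}

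\end{document}
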